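# A short proof that convex combinations of distinct strict t-norms are not associative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen recently proved that a convex combination of two strict triangular norms with positive weights is associative only when the two norms coincide. We give a short, self-contained proof, with no added hypotheses. The generators of the two summands are never differentiated, so the regularization that makes up most of the original proof is not needed.

## 1. Introduction

A *t-norm* is a commutative, associative operation on $[0,1]$ that is nondecreasing in each variable and has neutral element $1$. It is *strict* if it is continuous and is strictly increasing in each variable on $(0,1]^2$.

**Theorem** (Chen [2, Theorem 1.1]). *Let $T_1,T_2$ be strict t-norms and let $0<\lambda<1$. Then $\lambda T_1+(1-\lambda)T_2$ is associative if and only if $T_1=T_2$.*

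**Previous work.** Alsina, Frank and Schweizer [1, Problem 5] asked whether a nontrivial convex combination of two t-norms can be a t-norm. For continuous t-norms, Ouyang and Fang [5] reduced the question to the Archimedean case and excluded mixtures of a strict and a nilpotent t-norm. Petrík and Sarkoci [7] settled the nilpotent case. Petrík [6] treated certain strict pairs under assumptions on boundary derivatives. Chen [2] proved the theorem above and combined it with [5, 7] to cover all continuous t-norms.

To my knowledge, Chen's is the only earlier proof. It uses thirteen intermediate results. Five of them treat generators that are locally absolutely continuous together with their inverses [2, §3]. The other eight construct an auxiliary triple of t-norms with this regularity [2, §§4–6]. That construction changes the coordinate, proves absolute continuity of two relative generators and their inverses, and changes the coordinate again.

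**What is new.** The contribution of this note is a proof that needs no such construction. It rests on two observations.

* The infinitesimal form of associativity, (6) below, can be proved directly for arbitrary strict t-norms. The reason is that averaging over one variable produces a Lipschitz function of the other.
* Integrating this identity over a triangle gives an explicit formula, (8), for the difference of the t-norms. The one absolute continuity statement that we need can be read off from this formula.

Several ideas come from [2]: using the generator of the combination as a coordinate, comparing the measures of sections, and looking at common level curves. The dichotomy (7) is a version of [2, Lemma 3.3] without regularity assumptions, and Step 4 adapts the mass-balance and connectedness argument of [2, Lemma 3.4]. No result of [2] is used.

**Tools.** We use one fact about t-norms [4]: for every strict $T$ there is a decreasing homeomorphism $g:[0,\infty)\to(0,1]$, the inverse of an additive generator, such that
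$$T(g(s),g(t))=g(s+t).$$
The rest is textbook analysis [3]: differentiation of monotone functions, the theorems of Fubini and Lebesgue–Radon–Nikodym, and weak-$*$ sequential compactness of the unit ball of $L^\infty(0,\infty)$. We write $|E|$ for Lebesgue measure, and "a.e." refers to this measure unless another is named.

## 2. Setup

Only the "only if" part needs proof. Put $\mu=1-\lambda$ and suppose that $T_3=\lambda T_1+\mu T_2$ is associative. Then $T_3$ is a strict t-norm. Let $g$ be an inverse generator of $T_3$. For $s,t\ge0$ put
$$U(s,t)=g^{-1}\big(T_1(g(s),g(t))\big),\qquad V(s,t)=g^{-1}\big(T_2(g(s),g(t))\big).$$
These operations on $[0,\infty)$ are continuous, commutative, associative and strictly increasing, with neutral element $0$.

Let $\varphi=1-g$, an increasing homeomorphism of $[0,\infty)$ onto $[0,1)$. Put $A=\lambda\,\varphi\circ U$ and $B=\mu\,\varphi\circ V$. The identity $T_3=\lambda T_1+\mu T_2$ becomes
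$$A(s,t)+B(s,t)=\varphi(s+t).\tag{1}$$
Both $A$ and $B$ are symmetric and increasing, so
$$0\le A(s+h,t)-A(s,t)\le\varphi(s+t+h)-\varphi(s+t)\qquad(h\ge0),\tag{2}$$
and likewise in the second variable. Define
$$\Delta(s,t)=A(s,t)-\lambda\varphi(s+t)=\lambda\mu\,(T_2-T_1)(g(s),g(t)).$$
We must show that $\Delta\equiv0$. Note the boundary values
$$\Delta(s,0)=0,\qquad \Delta(0,t)=0,\qquad \lim_{s\to\infty}\Delta(s,t)=0.\tag{3}$$

For a continuous $F:[0,\infty)\to\mathbb R$ with $F(0)=0$, write
$$\delta F(s,t)=F(s+t)-F(s)-F(t),$$
$$\tau(F)=\sup\{z\ge0:\ \delta F(s,t)=0\text{ whenever }s+t\le z\}.$$

**Lemma.** *There are at most countably many $z>\tau(F)$ such that $\delta F$ vanishes on the whole segment $s+t=z$.*

*Proof.* Suppose that $\delta F$ vanishes on the segments $s+t=y$ and $s+t=y+\varepsilon$, where $\varepsilon>0$. Subtracting the two identities shows that $F(s+\varepsilon)-F(s)$ is constant for $s\in[0,y]$. The constant is $F(\varepsilon)$. Hence $\delta F(s,k\varepsilon)=0$ for all integers $k\ge0$ with $s+k\varepsilon\le y$.

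If the lemma fails, there are such pairs with $\varepsilon\to0$ and $y\to z$ for some $z>\tau(F)$. By continuity, $\delta F(s,t)=0$ whenever $s+t\le z$, a contradiction. ∎

Let $g_1$ be an inverse generator of $T_1$, and put $a=g_1^{-1}\circ g$. Then $a(U(s,t))=a(s)+a(t)$. Together with (1), this gives
$$\delta a(s,t)=0\iff U(s,t)=s+t\iff\Delta(s,t)=0\iff V(s,t)=s+t.$$
Put $\tau=\tau(a)$. We assume that $\Delta\not\equiv0$, that is, $\tau<\infty$, and derive a contradiction.

## 3. Proof of the theorem

### Step 1. We have $\varphi'>0$ a.e. on $(\tau,\infty)$.

Let $0\le s<s+h\le z$. By (2), both $A(s,z-s)$ and $A(s+h,z-s-h)$ lie below $A(s+h,z-s)$ by at most $\varphi(z+h)-\varphi(z)$. So they differ by at most this amount. Walking from $(0,z)$ to $(\sigma,z-\sigma)$ in $n$ equal steps gives
$$|\Delta(\sigma,z-\sigma)|\le n\big(\varphi(z+\sigma/n)-\varphi(z)\big)\qquad(0<\sigma\le z).$$
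Thus $\varphi'(z)=0$ forces $\Delta$, and hence $\delta a$, to vanish on the segment $s+t=z$. By the Lemma, this happens for at most countably many $z>\tau$. Since $\varphi$ is increasing, it has a finite nonnegative derivative a.e., and the claim follows.

### Step 2. Infinitesimal associativity.

*The function $u$.* Define the positive functions
$$u_n(s)=\lambda n\big(U(s,1/n)-s\big),\qquad v_n(s)=\mu n\big(V(s,1/n)-s\big).$$
If $s<\tau$, then $u_n(s)=\lambda$ and $v_n(s)=\mu$ for large $n$. If $0<\varphi'(s)<\infty$, then (1) gives
$$n\big(\varphi(s+1/n)-\varphi(s)\big)=\big(\varphi'(s)+o(1)\big)u_n(s)+\big(\varphi'(s)+o(1)\big)v_n(s).$$
By Step 1, it follows that $u_n+v_n\to1$ a.e. In particular, the increasing Borel sets
$$K_N=\{s\in(0,N):\ u_n(s)+v_n(s)\le N\text{ for all }n\}$$
cover almost all of $(0,\infty)$.

Pass to a subsequence along which $\min(u_n,1)$ converges weak-$*$ in $L^\infty(0,\infty)$ to a Borel function $u$. We may take $0\le u\le1$ everywhere and $u=\lambda$ on $(0,\tau)$. By dominated convergence,
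$$u_n\to u,\qquad v_n\to1-u\qquad\text{weak-}*\text{ in each }L^\infty(K_N).\tag{4}$$

*The function $p$.* Let $d_s$ denote the Stieltjes measure in the variable $s$, and define the measure $\omega=d_s\varphi(s+t)\,dt$ on $(0,\infty)^2$. By Fubini's theorem,
$$\int f\,d\omega=\int_0^\infty\!\Big(\int_0^z f(s,z-s)\,ds\Big)\,d\varphi(z)$$
for Borel $f\ge0$. So $\omega$ is invariant under $(s,t)\mapsto(t,s)$. Its $t$-marginal is $(1-\varphi(t))\,dt$. Hence both marginals are at most Lebesgue measure.

By (1), the positive measures $d_sA\,dt$ and $d_sB\,dt$ add up to $\omega$. So there is a Borel function $p$ with $0\le p\le1$ such that
$$d_sA\,dt=p(s,t)\,d\omega,\qquad d_sB\,dt=(1-p(s,t))\,d\omega,\qquad d_tA\,ds=p(t,s)\,d\omega.\tag{5}$$
The third equality follows from the first by symmetry.

*We claim that, for $\omega$-a.e. $(s,t)$,*
$$u(s)\,p(s,t)=u(t)\,p(t,s),\qquad u(s)+p(s,t)=u(t)+p(t,s).\tag{6}$$

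Fix $N$ and Borel sets $I,J\subseteq K_N$. Put $A_J(s)=\int_JA(s,t)\,dt$, and define $A_I$ likewise. By (5), the Stieltjes measure of $A_J$ is
$$E\mapsto\int_{E\times J}p\,d\omega\le|E|.$$
So $A_J$ is $1$-Lipschitz, and this measure has density $A_J'$.

Since $U$ is associative and commutative, $A(U(s,h),t)=A(U(t,h),s)$. Integrating over $I\times J$ gives
$$\int_I\big[A_J(U(s,h))-A_J(s)\big]\,ds=\int_J\big[A_I(U(t,h))-A_I(t)\big]\,dt.$$
Take $h=1/n$ and multiply by $\lambda n$. The left integrand becomes $u_n(s)$ times a difference quotient of $A_J$ at $s$. That quotient lies in $[0,1]$ and tends to $A_J'(s)$ a.e., while $u_n\le N$ on $I$. The right side behaves in the same way. By dominated convergence and (4), we get $\int_IuA_J'=\int_JuA_I'$. Since $\omega$ is symmetric, this says
$$\int_{I\times J}u(s)\,p(s,t)\,d\omega=\int_{I\times J}u(t)\,p(t,s)\,d\omega .$$

Rectangles determine finite measures on $K_N^2$, and $\bigcup_NK_N^2$ has full $\omega$-measure. This proves the first identity in (6). The same argument with $B,V,v_n$ in place of $A,U,u_n$ gives
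$$(1-u(s))(1-p(s,t))=(1-u(t))(1-p(t,s))\qquad\omega\text{-a.e.}$$
Subtracting this from the first identity gives the second, and the claim is proved.

Two pairs of numbers with the same sum and the same product agree up to order. So (6) implies that, for $\omega$-a.e. $(s,t)$,
$$u(s)=u(t)\qquad\text{or}\qquad p(s,t)=u(t).\tag{7}$$

### Step 3. The function $u$ is not a.e. constant, and $\varphi$ is absolutely continuous on $[\tau,\infty)$.

Put $W(z)=\int_0^zu$. For $0<\sigma<z$, consider the triangle
$$\Pi=\{(s,t):\ s>\sigma,\ t>0,\ s+t\le z\}.$$
By (5),
$$\int_\Pi p(t,s)\,d\omega=\int_\sigma^z\big[A(s,z-s)-\lambda\varphi(s)\big]\,ds,$$
$$\int_\Pi p(s,t)\,d\omega=\int_0^{z-\sigma}\big[A(z-t,t)-A(\sigma,t)\big]\,dt.$$
When we subtract, the terms on the hypotenuse cancel, leaving $\int_\sigma^z\Delta(\sigma,r-\sigma)\,dr$. By (6), the same difference equals
$$\int_\Pi\big(u(s)-u(t)\big)\,d\omega=\int_\sigma^z\!\Big(\int_\sigma^r\big(u(s)-u(r-s)\big)\,ds\Big)\,d\varphi(r).$$
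The inner integral is $\delta W(\sigma,r-\sigma)$. Since $z$ is arbitrary, we obtain an identity of measures on bounded subintervals of $(\sigma,\infty)$:
$$\Delta(\sigma,r-\sigma)\,dr=\delta W(\sigma,r-\sigma)\,d\varphi(r).\tag{8}$$

By (8) and continuity, $\Delta(s,t)=0$ whenever $s+t<\tau(W)$. Hence $\tau(W)\le\tau<\infty$. In particular $W$ is not linear, so $u$ is not a.e. constant.

Now apply the Lemma to $W$. For all but countably many $r>\tau$, there is a $\sigma\in(0,r)$ with $\delta W(\sigma,r-\sigma)\ne0$. Near such an $r$, formula (8) shows that $d\varphi$ has a continuous density. The singular part of $d\varphi$ on $[\tau,\infty)$ is therefore carried by a countable set. It vanishes because $\varphi$ is continuous.

### Step 4. The contradiction.

Each section $\Delta(\cdot,t)$ vanishes where $s+t\le\tau$. By (2) and Step 3, it is therefore absolutely continuous on $[0,\infty)$, with $|\partial_s\Delta(s,t)|\le\varphi'(s+t)$ for a.e. $s$. For $t\ge0$ and Borel $E\subseteq(0,\infty)$, define
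$$\nu_t(E)=\int_E\partial_s\Delta(s,t)\,ds,\qquad\rho_t(E)=\int_E\varphi'(s+t)\,ds.$$
Put $w=u-\lambda$, so that $|w|\le1$ and $w=0$ on $(0,\tau)$. We need four facts.

**(a)** *We have $\nu_0=0$, and $\nu_t((0,\infty))=0$ for every $t$.* This follows from (3).

**(b)** *If $t\ge\tau$ and $|E|>0$, then $\rho_t(E)>0$.* This follows from Step 1.

**(c)** *For fixed $E$, both $\nu_t(E)$ and $\rho_t(E)$ are continuous in $t$.* This is clear when $E$ is a finite union of bounded intervals. Since $\varphi'\in L^1(0,\infty)$, for any Borel $E$ there are such unions $E'$ with $\sup_t\rho_t(E\,\triangle\,E')$ arbitrarily small. As $|\nu_t|\le\rho_t$, both functions are uniform limits of continuous functions.

**(d)** *For all $t$ in a set $X\subseteq(0,\infty)$ of full measure, $\nu_t=w(t)\rho_t$ on $\{s:w(s)\ne w(t)\}$.* Indeed, $w(s)\neq w(t)$ implies $s+t>\tau$. On the region $s+t>\tau$, Steps 1 and 3 show that $\omega$ has the a.e. positive density $\varphi'(s+t)$. So (5) gives $\partial_s\Delta=(p-\lambda)\varphi'(s+t)$ a.e. there. Now apply (7) and Fubini's theorem.

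Let $G$ be the closure of $\{(t,w(t)):t\in X\}$ in $[0,\infty)\times[-1,1]$. Then
$$\nu_t=c\,\rho_t\ \text{ on }\{w\ne c\}\qquad\text{for every }(t,c)\in G.\tag{9}$$
To see this, take $t_k\in X$ with $(t_k,w(t_k))\to(t,c)$. For Borel $E\subseteq\{|w-c|>\varepsilon\}$, fact (d) gives $\nu_{t_k}(E)=w(t_k)\rho_{t_k}(E)$ for large $k$. Let $k\to\infty$ using (c), and then let $\varepsilon\to0$.

Suppose that $(t,c)\in G$ and $c\ne0$. Then $t\ge\tau$, because $w=0$ on $(0,\tau)$. Also $|\{w=c\}|>0$, since otherwise (a), (9) and (b) would give
$$0=\nu_t((0,\infty))=c\,\rho_t((0,\infty))\ne0.$$
Only countably many level sets of $w$ have positive measure. So only countably many values $c$ occur in $G$.

By compactness, $G$ has at least one point above each $t\ge0$. If it had exactly one above each $t$, it would be the closed graph of a bounded, hence continuous, function. That function would have countable range, so it would be constant. Then $w$ would be a.e. constant, contrary to Step 3. Hence $G$ contains two points $(t,c_1)$ and $(t,c_2)$ with $c_1\ne c_2$. One of the $c_i$ is nonzero, so $t\ge\tau$.

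Put $E_i=\{w=c_i\}$. Outside $E_1\cup E_2$, formula (9) gives $c_1\rho_t=c_2\rho_t$. So $E_1\cup E_2$ has full measure, by (b). Both sets have positive measure, because $w$ is not a.e. constant. By (a) and (9),
$$0=\nu_t(E_1)+\nu_t(E_2)=c_2\,\rho_t(E_1)+c_1\,\rho_t(E_2).$$
If one $c_i$ were zero, the other would be zero too, by (b). So both are nonzero. Thus $w\ne0$ a.e., which forces $\tau=0$.

Finally, $X\cap(E_1\cup E_2)$ accumulates at $0$. After relabelling, we may therefore assume that $(0,c_1)\in G$. Then (a), (9) and (b) give
$$0=\nu_0(E_2)=c_1\,\rho_0(E_2)\ne0.$$
This contradiction shows that $\Delta\equiv0$, that is, $T_1=T_2$. ∎

**Remark.** Some global input is unavoidable. The operations $x+y+cxy$ on $[0,\infty)$, with $c\ge0$, are associative and strictly increasing with neutral element $0$, and they form a convex family. In the proof above, such solutions are excluded by the limit in (3), which expresses the boundary condition $T_i(0,y)=0$.
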